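\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\GL}{\mathrm{GL}}
\def\ii{\mathrm{i}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\SN{\mathfrak{S}_n}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\title{An explicit trivialization of Knizhnik-Zamolodchikov bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\noindent {\bf Abstract.} Marin proved that the vector bundle attached to a
complex representation of the symmetric group, over the space of unordered
configurations in the plane, is topologically trivial. We reprove this by
writing down a trivialization, given by one formula for all representations.
Its verification uses only the Coxeter relations between adjacent
transpositions.

\bigskip

\noindent {\bf Keywords.} Knizhnik-Zamolodchikov, configuration spaces,
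braid groups, inversion tables.

\bigskip

\noindent {\bf MSC 2020.} 57R22, 55R80, 20F36.

\section{Introduction}

Let $\C_*^n$ be the set of $n$-tuples of pairwise distinct complex numbers.
The symmetric group $\SN$ acts freely on it by $(w.z)_j = z_{w^{-1}(j)}$, and
the quotient has the braid group on $n$ strands for fundamental group. A
finite-dimensional complex representation $\rho : \SN \to \GL(U)$ determines a
vector bundle
$$
\mathcal{V}(\rho) = (\C_*^n \times U)/\SN \longrightarrow \C_*^n/\SN,
\qquad w.(z,u) = (w.z,\rho(w)u).
$$
These bundles carry the Knizhnik-Zamolodchikov connections, and are called
\emph{KZ-bundles} in \cite{MARIN}. The aim of this note is to give an
elementary proof of the main result of that paper.

\begin{theo}[Marin] \label{theoSN} For every $n$ and every $\rho$, the bundle
$\mathcal{V}(\rho)$ is topologically trivial.
\end{theo}

The original proof starts from the Vandermonde trivialization of the natural
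representation, found in \cite{ACC}. It shows, by means of Dvir's formula and
the Littlewood-Richardson rule, that the exterior powers of this representation
generate the representation ring (see also \cite{HOOKS}, where this fact is
traced back to Butler and Boorman). This gives stable triviality. One then needs
a lower bound on the dimensions of the irreducible representations, a bound on
the homotopy dimension of the base, and the cancellation theorem for vector
bundles. A second route, the shortest we know of from classical results, goes
through Chevalley's theorem on the coinvariants of reflection groups. We recall
it in section \ref{secref}.

\medskip

Our proof quotes no result from representation theory, invariant theory or
homotopy theory. Step (1) is to order the points of a configuration by their
real parts. It then suffices to find a continuous $\GL(U)$-valued function of
ordered configurations which gets multiplied by the corresponding transposition
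when two consecutive points on the same vertical line are exchanged. Two such
points have different imaginary parts, so the permutation which sorts the
\emph{imaginary} parts is a natural candidate. Its only defect is that it is
not continuous.

Step (2) removes this defect. The sorting permutation is a product of cycles,
whose lengths are numbers of inversions. Since $1$ can be joined to $-1$ in
$\C^{\times}$, these cycles can be given \emph{real} lengths. Step (3) is to
count inversions in a continuous way, and to check that the resulting product
still behaves as required.

The ingredients have well-known sources. Ordering by real parts underlies the
cell decomposition of Fox and Neuwirth \cite{FN}. The encoding of a permutation
by its inversion table, or Lehmer code, is classical (see e.g. \cite{KNUTH}
\S 5.1.1). Our paths from the identity to a transposition were suggested by
Yang's $R$-matrix \cite{YANG}, and relation \eqref{eqbraid} below is a
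degenerate Yang-Baxter equation. Products of continuously relaxed
transpositions also occur in differentiable sorting \cite{PBKD}, where the
factors are stochastic matrices and may be singular. We do not know of an
earlier use of such products to trivialize these bundles.

\medskip

In \cite{MARIN} the same question is raised for all complex reflection groups,
and settled for some groups of small rank. Our formula is specific to $\SN$.
For completeness we explain in section \ref{secref} why Chevalley's theorem
answers the general question. The proof of theorem \ref{theoSN} occupies
sections \ref{sectop} and \ref{seccyc}, and does not depend on that section.

\section{Topological preliminaries} \label{sectop}

The case $n=1$ being clear, we fix $n \geq 2$ and $\rho : \SN \to \GL(U)$. For
$1 \leq k < n$ we let $\sigma_k = (k,k+1)$ and $s_k = \rho(\sigma_k)$. We write
$z \in \C_*^n$ as $z = x + \ii y$ with $x,y \in \R^n$, and we let
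$$
D = \{ z \in \C_*^n \ | \ x_1 \leq x_2 \leq \dots \leq x_n \}.
$$

\begin{prop} \label{propglue} Let $f : D \to \GL(U)$ be a continuous map such
that
\begin{equation} \label{eqwall}
f(\sigma_k.z) = s_k f(z) \quad \mbox{ whenever $z \in D$ and $x_k = x_{k+1}$.}
\end{equation}
Then $\mathcal{V}(\rho)$ is trivial.
\end{prop}

\begin{proof}
If $z$ and $w.z$ both belong to $D$, then $w$ fixes the nondecreasing sequence
$x$, hence is a product of transpositions $\sigma_k$ with $x_k = x_{k+1}$.
These do not change the real part, so \eqref{eqwall} can be applied repeatedly
and gives $f(w.z) = \rho(w) f(z)$. Therefore the formula
$$
F(w.z) = \rho(w) f(z) \qquad (w \in \SN,\ z \in D)
$$
defines a map $F : \C_*^n \to \GL(U)$. It is continuous, because it is so on
each of the finitely many closed sets $w.D$, which cover $\C_*^n$. It satisfies
$F(w.z) = \rho(w)F(z)$ for all $z \in \C_*^n$, hence
$(z,u) \mapsto (z,F(z)^{-1}u)$ induces an isomorphism from $\mathcal{V}(\rho)$
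onto $(\C_*^n/\SN) \times U$.
\end{proof}

\section{Cycles of real length in the symmetric groups} \label{seccyc}

For $t \in \R$ we let $\theta(t) = \min(1,\max(0,t))$ and
$$
s_k(t) = \frac{1+s_k}{2} + e^{\ii \pi \theta(t)}\, \frac{1-s_k}{2}.
$$
This operator acts by nonzero scalars on the eigenspaces of the involution
$s_k$, so it is invertible. It equals $1$ for $t \leq 0$ and $s_k$ for
$t \geq 1$. We define continuous maps $c_1,\dots,c_n : \R \to \GL(U)$ by
$$
c_1(t) = 1, \qquad c_{k+1}(t) = s_k(t)\, c_k(t-1).
$$
For an integer $0 \leq r < k$, the element $c_k(r) = s_{k-1} s_{k-2} \cdots
s_{k-r}$ is the image of a cycle. From the definition we get
\begin{equation} \label{eqends}
c_k(t) = 1 \ \mbox{ for } t \leq 0, \qquad
c_{k+1}(t+1) = s_k c_k(t) \ \mbox{ for } t \geq 0.
\end{equation}
Since $c_j(t')$ involves only $s_1,\dots,s_{j-1}$,
\begin{equation} \label{eqcomm}
\mbox{$s_k$ and $s_k(t)$ commute with $c_j(t')$ for $j < k$.}
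\end{equation}
Finally, $s_k(t) = \alpha + \beta s_k$ for scalars $\alpha,\beta$ depending
only on $t$, so the relations $s_k^2 = s_{k-1}^2 = 1$ and
$s_k s_{k-1} s_k = s_{k-1} s_k s_{k-1}$ imply
\begin{equation} \label{eqbraid}
s_k\, s_{k-1}(t)\, s_k = s_{k-1}\, s_k(t)\, s_{k-1}.
\end{equation}

\subsection{An exchange relation}

\begin{lemma} \label{lemex} Let $0 \leq p < k < n$ be integers, and let $a,b$
be real numbers with $a \leq p \leq b$. Then
$$
s_k\, c_k(a)\, c_{k+1}(b+1) = c_k(b)\, c_{k+1}(a).
$$
\end{lemma}

\begin{proof}
We use induction on $p$. If $p = 0$, both sides equal $c_k(b)$ by
\eqref{eqends}. If $p \geq 1$, then $k \geq 2$ and $b \geq 1$, and
\begin{align*}
s_k\, c_k(a)\, c_{k+1}(b+1)
&= s_k\, s_{k-1}(a)\, s_k\, c_{k-1}(a-1)\, c_k(b)
 && \mbox{by \eqref{eqends}, \eqref{eqcomm}} \\
&= s_{k-1}\, s_k(a)\, s_{k-1}\, c_{k-1}(a-1)\, c_k(b)
 && \mbox{by \eqref{eqbraid}} \\
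&= s_{k-1}\, s_k(a)\, c_{k-1}(b-1)\, c_k(a-1)
 && \mbox{by induction} \\
&= c_k(b)\, c_{k+1}(a)
 && \mbox{by \eqref{eqcomm}, \eqref{eqends},}
\end{align*}
the induction hypothesis being applied to $p-1$, $k-1$, $a-1$, $b-1$.
\end{proof}

\subsection{Proof of theorem \ref{theoSN}}

For $z \in D$ we let $\delta = \min_{j \neq k} |z_j - z_k| > 0$ and
$$
r_k(z) = \sum_{j<k} \theta\Big( \frac{y_j - y_k}{\delta} \Big), \qquad
f(z) = c_1(r_1(z))\, c_2(r_2(z)) \cdots c_n(r_n(z)).
$$
The map $f : D \to \GL(U)$ is continuous. By proposition \ref{propglue} it is
enough to check \eqref{eqwall}.

Let $z \in D$ with $x_k = x_{k+1}$, and $z' = \sigma_k.z$. The number $\delta$
is the same for $z$ and $z'$, and $|y_k - y_{k+1}| = |z_k - z_{k+1}| \geq
\delta$. Since $s_k^2 = 1$, the desired equality is symmetric in $z$ and $z'$,
so we may assume $y_k \geq y_{k+1} + \delta$. We let
$$
a = \sum_{j<k} \theta\Big( \frac{y_j - y_k}{\delta} \Big), \quad
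b = \sum_{j<k} \theta\Big( \frac{y_j - y_{k+1}}{\delta} \Big), \quad
p = \# \{ j < k \ | \ y_j > y_k \}.
$$
All the terms of these two sums lie in $[0,1]$. Only the indices counted by $p$
contribute to $a$, and each of them contributes $1$ to $b$. Hence
$a \leq p \leq b$, with $0 \leq p < k$. Moreover
$$
(r_k(z),r_{k+1}(z)) = (a,b+1), \qquad (r_k(z'),r_{k+1}(z')) = (b,a),
$$
and $r_m(z) = r_m(z')$ for $m \neq k,k+1$. Thus
$$
f(z) = L\, c_k(a)\, c_{k+1}(b+1)\, M, \qquad
f(z') = L\, c_k(b)\, c_{k+1}(a)\, M,
$$
where $L$ is the product of the first $k-1$ factors and $M$ is the product of
the last $n-k-1$. Now $s_k$ commutes with $L$ by \eqref{eqcomm}, so lemma
\ref{lemex} gives $s_k f(z) = f(z')$. This proves the theorem. \qed

\subsection{A remark on the trivialization}

The operator $F(z)$ is a linear combination of the $\rho(w)$ whose coefficients
do not depend on $\rho$. Our trivializations are therefore compatible with all
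morphisms of representations. If $\rho$ is unitary, so are the $s_k(t)$, and
the trivialization is an isometry. Complex scalars are used only in the path
$e^{\ii \pi \theta(t)}$, and they cannot be avoided: for $n=2$ the real line
bundle attached to the sign character is a M\"obius bundle.

\section{Complex reflection groups} \label{secref}

We record here the route through invariant theory, for which we claim no
originality: it is implicit in the classical theory of covariants (see e.g.
\cite{GUTKIN}). Let $W < \GL(V)$ be a finite complex reflection group, and let
$X \subset V$ be the set of points with trivial stabilizer. By a theorem of
Steinberg \cite{STEINBERG}, this is the complement of the reflecting
hyperplanes. Chevalley's theorem (\cite{CHEVALLEY}, and \cite{BOURBAKI} ch. V
\S 5.2 for pseudo-reflections) provides a $W$-stable subspace
$H \subset \C[V]$ of dimension $|W|$ such that multiplication
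$\C[V]^W \otimes H \to \C[V]$ is an isomorphism.

\begin{prop} For every finite-dimensional complex representation $U$ of $W$,
the bundle $(X \times U)/W \to X/W$ is holomorphically trivial.
\end{prop}

\begin{proof}
Let $x \in X$. Every function on the orbit $W.x$ is the restriction of a
polynomial, and invariant polynomials are constant on $W.x$. The restriction
map $H \to \C^{W.x}$ is thus onto, hence is an isomorphism of $W$-modules by
dimension count. Tensoring by $U$ and taking invariants, we identify
$E = (H \otimes U)^W$ with the space of equivariant maps $W.x \to U$. It
follows that $\varphi \mapsto \varphi(x)$ is an isomorphism $E \to U$ for every
$x \in X$. Then $(x,\varphi) \mapsto (x,\varphi(x))$ induces a holomorphic
isomorphism $(X/W) \times E \to (X \times U)/W$.
\end{proof}

This gives more than theorem \ref{theoSN}, and contains the cases of small rank
treated in \cite{MARIN}. However, the existence of $H$ is where the difficulty
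lies. It rests on complete reducibility and on the freeness of $\C[V]$ over
$\C[V]^W$, and the frame obtained depends on finding a basis of $E$. For the
topological statement about $\SN$, lemma \ref{lemex} takes the place of all
this.

\end{document}
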